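\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\easier}{\sqsubseteq}

\title{Higher-Dimensional Chains and Disjoint Minimal Flows of Homeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal dynamics of homeomorphism groups of manifolds and of the Hilbert cube has been studied through one flow, Uspenskij's space of maximal connected chains. We show that this flow is the first term of a sequence. For $k\ge2$ we construct a space of \emph{$k$-chains}, which record the order in which growing $k$-dimensional discs cross topological boxes. These flows are metrizable, minimal and strongly proximal, and have no generic point. Moreover, their product with the space of chains is still minimal. The construction works for every $k$ on the Hilbert cube, and for a nonempty range of $k$ on every closed smooth manifold of dimension at least $8$. In particular, the homeomorphism group of the Hilbert cube has an infinite jointly disjoint family of nontrivial minimal flows, none of which factors onto the cube.
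\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the Hilbert cube $Q$ or a closed connected manifold of dimension at least $2$. A \emph{chain} on $M$ is a maximal nested family of subcontinua. It describes a continuum which starts at one point, the \emph{root}, and spreads over $M$. Chains form a compact metrizable space $\Phi(M)$, which is a \emph{flow} of $\Homeo(M)$, that is, a compact Hausdorff space with a continuous action. A flow is \emph{minimal} if all its orbits are dense, and a family of flows is \emph{jointly disjoint} if their product is minimal.

Spaces of chains were introduced by Uspenskij \cite{Us}. For the Cantor set, maximal chains of closed sets form the universal minimal flow of the homeomorphism group \cite{GW}. Pestov \cite[Open Problem 6.4.13]{Pe} asked for a description of the universal minimal flow in the case of manifolds and of $Q$. Gutman \cite{Gu} proved that $\Phi(M)$ is minimal, and strongly proximal if $\dim M\ge3$. Gutman, Tsankov and Zucker \cite{GTZ} showed that its orbits are meager if $\dim M\ge 3$. Basso, Codenotti and Vaccaro \cite{BCV} extended this to most surfaces and to a large class of Peano continua.

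All these results draw their information from $\Phi(M)$. To our knowledge, every nontrivial minimal flow of the identity component $\Homeo_0(M)$ described in the literature factors onto $M$, as $\Phi(M)$ does through the root. We show that a large part of the minimal dynamics is independent of both $M$ and $\Phi(M)$.

\begin{theorem}\label{thm:cube}
The group $\Homeo(Q)$ has nontrivial metrizable flows $X_2,X_3,\dots$ such that $\Phi(Q)\times X_2\times X_3\times\cdots$ is minimal.
\end{theorem}

This is a case of a more general statement. From now on, either $M=Q$ and $G=\Homeo(Q)$, or $M$ is a closed connected smooth $n$-manifold and $G=\Homeo_0(M)$. An integer $k\ge2$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $M=Q$;
\item $M=S^n$ and $2k+2\le n$;
\item $M$ is any such manifold and $2k+2\le n<4k-2$.
\end{itemize}
A flow is \emph{strongly proximal} if the orbit closure of every probability measure on it contains a point mass.

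\begin{theorem}\label{thm:main}
For each admissible $k$, the space $X_k$ of $k$-chains on $M$ \textup{(}Definition \ref{def:chains}\textup{)} is a metrizable $G$-flow, and:
\begin{enumerate}
\item the product $\Phi(M)\times\prod_{k}X_k$ over all admissible $k$ is minimal;
\item each $X_k$ is strongly proximal;
\item all orbits in $X_k$ are meager. In particular, $X_k$ is nontrivial.
\end{enumerate}
\end{theorem}

Admissible integers exist for all spheres of dimension at least $6$ and all manifolds of dimension at least $8$. There are about $n/2$ of them for $S^n$, and about $n/4$ in general.

To describe $X_k$, think of a \emph{$k$-box} as a copy of $D^k\times D^{n-k}$ in $M$. Let singular $k$-discs grow in $M$ one after the other, and order the boxes by the time at which they are first crossed in the direction of $D^k$. Then $X_k$ is the closure of these orders, taken up to small perturbations of the boxes.

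A limit order need not come from any discs, and it has no root which could be dragged around $M$. Minimality therefore requires a different argument from the one for chains. We use the fact that any box can be put to two opposite uses. Stretched along a $k$-disc, it forces the boxes crossed by the disc to come early. Stretched along a wall of codimension $k$, it forces the boxes obstructed by the wall to come late. Hopf's extension theorem provides enough walls, and a pigeonhole argument decides which boxes are put to which use. Since $k\ge2$, walls do not separate $M$ and can avoid all discs of smaller dimension. This is the source of disjointness.

The topology on orders is inspired by the quad-crossing space of Schramm and Smirnov \cite{SS}, and our notion of crossing is close to the covering relations of \cite{ZG}. The proof of (3) follows the strategy of \cite{GTZ,BCV}, which combines Rosendal's criterion with winding. Here discs wind around tori, in place of arcs around circles.

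Theorem \ref{thm:main} has the following consequences.

\begin{corollary}\label{cor:stab}
Let $M$ be $Q$, a sphere of dimension at least $6$, or a closed connected smooth manifold of dimension at least $8$. Then $G$ has a nontrivial metrizable minimal flow on which the stabilizer of each point of $M$ acts minimally. This flow does not factor onto $M$.
\end{corollary}

\begin{corollary}\label{cor:poset}
The group $\Homeo(Q)$ has metrizable, minimal, strongly proximal flows $X_I$, for $I\subseteq\{2,3,\dots\}$, such that $X_I$ is a factor of $X_J$ if and only if $I\subseteq J$.
\end{corollary}

The integer $k$ can be recovered from the dynamics. The \emph{level} of a minimal $\Homeo(Q)$-flow is the least $q$ such that the homeomorphisms supported off a $Z$-embedded $q$-disc do not act minimally on it. Every minimal flow which factors onto $Q$ has level $0$.

\begin{theorem}\label{thm:level}
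Every nontrivial minimal flow of $\Homeo(Q)$, metrizable or not, has finite level. The level of $X_k$ is $k$.
\end{theorem}

Our results give an explicit lower bound for the universal minimal flow, but they do not compute it. They also say nothing about dimensions up to $5$.

\begin{question}
Does $\Homeo(Q)$ have a nontrivial minimal flow disjoint from $\Phi(Q)\times\prod_kX_k$? Can the condition $n<4k-2$ be dropped for general manifolds?
\end{question}

\subsection{Plan of the paper}
Section \ref{sec:boxes} introduces boxes and lists the classical facts we use. The flows are constructed in Section \ref{sec:flow}. Section \ref{sec:walls} contains the geometric lemmas, and Section \ref{sec:minimal} proves parts (1) and (2) of Theorem \ref{thm:main}. Part (3) is proved in Section \ref{sec:generic}. Section \ref{sec:dynamics} contains the proofs of the corollaries and of Theorem \ref{thm:level}.

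\section{Discs and Boxes}\label{sec:boxes}

Fix an admissible $k$ and a metric $d$ on $M$. We also write $d$ for the uniform distance between maps, and $D^q$ for the closed unit disc in $\R^q$.

A \emph{family of discs} is a map $u\colon D\to M$, where $D\subseteq\R^k$ is a finite disjoint union of closed round discs of dimension at most $k$. It is \emph{tame} if it is a smooth embedding or, for $M=Q$, an embedding onto a $Z$-set. An element of $G$ is \emph{tame} if it is a diffeomorphism or if $M=Q$. For $W\subseteq M$ open, $G_W$ is the group of tame elements with compact support in $W$.

\begin{fact}[\cite{AC,Ch}]\label{fact:Q}
\begin{enumerate}
\item The complement of a point in $Q$ is homeomorphic to $Q\times[0,1)$.
\item Every map from a compact metric space to $Q$ is a uniform limit of $Z$-embeddings.
\item Two $Z$-embeddings of a compact space which are homotopic in an open set $W\subseteq Q$ differ by an element of $G_W$. Two close $Z$-embeddings differ by a homeomorphism close to the identity.
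\end{enumerate}
\end{fact}

\begin{fact}\label{fact:M}
Let $M$ be a manifold, so that $n\ge 2k+2\ge6$.
\begin{enumerate}
\item Tame elements are dense in $G$ \cite{Mu}.
\item Every family of discs is a uniform limit of tame ones \cite[Chapter 2]{Hi}.
\item Two smooth embeddings of a finite disjoint union of discs, possibly with corners, into a connected open set $W$ differ by an element of $G_W$, after reflecting some of the $n$-dimensional ones \cite[Chapter 8]{Hi}.
\end{enumerate}
\end{fact}

The complement of a point in $S^n$ is $\R^n$. In $Q$, it is the product of $Q$ and a closed half-plane. In both cases:
\begin{equation}\label{eq:displace}
\parbox{0.85\textwidth}{every compact subset of $M\setminus\{z\}$ has arbitrarily many pairwise disjoint translates under $G_{M\setminus\{z\}}$.}
\end{equation}

\subsection{Boxes}
For manifolds, let $E=\R^{n-k}$ and $r(y)=|y|$. For $Q$, let $E=Q\times[0,\infty)$ and let $r$ be the second coordinate. Fix $y_0\in E$ with $r(y_0)=0$.

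The torus $\T=\R^k/4\mathbb Z^k$ embeds in $\R^{k+1}$ with a product neighborhood, and $\R\times E\cong E$ when $M=Q$. We can thus fix an open embedding $\iota\colon\T\times E\to M$, smooth in the manifold case, whose image is moved off itself by some tame $\sigma\in G$. Let $\kappa$ be a diffeomorphism from $\R^k$ onto the open ball of radius $2$ which is the identity on $D^k$. Set $\varphi_0(x,y)=\iota(\kappa(x),y)$. The torus plays no further role until Section \ref{sec:generic}.

A \emph{chart} is an embedding $\varphi=g\varphi_0\colon\R^k\times E\to M$ with $g\in G$. It is \emph{tame} if $g$ can be chosen tame. We regard $x$, $y$ and $r$ as functions on its image.

\begin{definition}
A \emph{$k$-box}, or just \emph{box}, is a triple $T=(\varphi,a,b)$, where $\varphi$ is a chart and $a,b>0$. It is \emph{tame} if $\varphi$ is. Its \emph{block} and its \emph{wall} are
\[
|T|=\varphi\{|x|\le a,\ r\le b\},\qquad V(T)=\varphi\{x=0,\ r\le b\}.
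\]
Its \emph{core disc} is the map $z\mapsto\varphi(az,y_0)$ on $D^k$. We set $gT=(g\varphi,a,b)$ for $g\in G$, and $T^s=(\varphi,2^sa,2^{-s}b)$ for $s\in\R$.
\end{definition}

Since $k\ge2$, a connected open set remains connected after the removal of finitely many walls and tame families of discs.

\begin{definition}
Let $\Omega\subseteq\R^k$ be bounded and open. A map $v\colon\overline\Omega\to M$ \emph{spans} $T=(\varphi,a,b)$ if
\[
\Imm(v)\subseteq\varphi\{r<b\},\qquad |x\circ v|\ge a\text{ on }\partial\Omega,\qquad \deg(x\circ v,\Omega,0)\ne0 .
\]
A map from a compact subset of $\R^k$ to $M$ \emph{crosses} $T$ if one of its restrictions spans $T$. We write $S\easier T$ if every map which crosses $T$ also crosses $S$.
\end{definition}

Replacing $\Omega$ by $\Omega\cap\{|x\circ v|<a\}$, we can always \emph{normalize} a spanning map, so that its image lies in $|T|$ and $|x\circ v|=a$ exactly on $\partial\Omega$. Crossing therefore depends only on the restriction of the chart to the block. A map which crosses $T$ meets $V(T)$.

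The relation $\easier$ is transitive and $G$-invariant, and $T\easier T^s$ for $s\ge0$. We also have $(\varphi,a',b)\easier(\varphi,a,b)$ for $a'\le a$. We call this replacement \emph{narrowing}. It brings the block arbitrarily close to the wall.

\begin{lemma}[Stability]\label{lem:stable}
For every box $T$ and $\eta\in(0,1]$ there is $\delta>0$ such that, for $|s|\le2$, if $u$ crosses $T^{s+\eta}$ and $d(u,u')<\delta$, then $u'$ crosses $T^s$. Consequently, $T^{s-\eta}\easier gT^s\easier T^{s+\eta}$ for $|s|\le1$ and all $g$ close enough to the identity.
\end{lemma}

\begin{proof}
All the blocks involved lie in one compact subset of the chart. Let $u|_{\overline\Omega}$ span $T^{s+\eta}$ and be normalized. For $\delta$ small, depending only on $T$ and $\eta$, the map $u'$ sends $\overline\Omega$ into $\varphi\{r<2^{-s}b\}$, and there $|xu'-xu|<(2^{s+\eta}-2^s)a$. On $\partial\Omega$ the linear homotopy from $xu$ to $xu'$ then stays in $\{|x|\ge 2^sa\}$, so the degree is unchanged.
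\end{proof}

A box $A=(\varphi,a,b)$ is \emph{$\delta$-along} a map $u\colon D^k\to M$ if $d(\varphi(x,y),u(x/a))<\delta$ on the whole block.

\begin{lemma}[Thin Boxes]\label{lem:thin}
Let $u\colon D^k\to M$.
\begin{enumerate}
\item If $u$ crosses $S^\eta$ for some $\eta>0$, there is $\delta>0$ such that $S\easier A$ for every box $A$ which is $\delta$-along $u$.
\item Let $A_1,\dots,A_l$ be tame boxes with disjoint blocks, and let $W$ be a connected open set containing these blocks and $\Imm(u)$. For every $\delta>0$ there is $g\in G_W$ such that each $gA_i$ is $\delta$-along $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\colon\overline{\Omega'}\to|A|$ span $A$ and be normalized, and put $p=xv/a$ in the chart of $A$. Then $p$ has the same nonzero degree over every interior point of $D^k$. Suppose that $u|_{\overline\Omega}$ spans $S^\eta$. The map $p$ sends the boundary of $p^{-1}(\Omega)$ into $\partial\Omega$, so by multiplicativity of the degree $u\circ p$ spans $S^\eta$ on the closure of $p^{-1}(\Omega)$. Since $d(v,u\circ p)<\delta$, Lemma \ref{lem:stable} applies.

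(2) For manifolds, approximate $u$ by $l$ disjoint smooth embeddings. Use Fact \ref{fact:M}(3) to carry the blocks onto thin tubular neighborhoods of these, reflecting in the $y$-coordinate if needed.

For $Q$, the bases $\varphi_i\{|x|\le a_i,\ r=0\}$ are disjoint contractible $Z$-sets. By Fact \ref{fact:Q}, some element of $G_W$ is $\delta/2$-close on the $i$-th base to $\varphi_i(x,y)\mapsto u(x/a_i)$, for all $i$. Precompose it with an element of $G_W$ which changes only the $r$-coordinates and compresses each block close to its base.
\end{proof}

\section{The Space of $k$-Chains}\label{sec:flow}

A \emph{crossing order} is a total preorder $\preceq$ on the set of $k$-boxes such that
\begin{enumerate}
\item[(O1)] $S\easier T$ implies $S\preceq T$;
\item[(O2)] $T\prec T^s$ for all $s>0$.
\end{enumerate}
Crossing orders form a compact space $P_k$ in the product topology. The group $G$ acts on $P_k$ by transport of structure, but this action is not continuous. We therefore pass to the functions
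\[
c_\preceq(S,T)=\sup\{s\in[-1,1]: S^s\preceq T^{-s}\},\qquad\sup\emptyset=-1 .
\]
Let $Y_k$ be the set of all $c_\preceq$, with the topology of pointwise convergence and the action $(gc)(S,T)=c(g^{-1}S,g^{-1}T)$.

\begin{lemma}\label{lem:flow}
$Y_k$ is a metrizable $G$-flow, and its topology is that of pointwise convergence on pairs of tame boxes. Every $c\in Y_k$ satisfies $c(T,S)=-c(S,T)$.
\end{lemma}

\begin{proof}
By (O1), the set in the definition of $c_\preceq(S,T)$ is an initial interval of $[-1,1]$. Its supremum therefore depends continuously on $\preceq$, and $Y_k$ is compact.

If $S^s\preceq T^{-s}$, then (O2) gives $T^{s'}\succ S^{-s'}$ for all $s'>-s$, so $c(T,S)\le-s$. Otherwise $T^{-s}\preceq S^s$, so $c(T,S)\ge-s$. This proves antisymmetry.

Fix $S$ and $\eta\in(0,1]$. Suppose that $S'$ is obtained from $S$ by a sufficiently small homeomorphism and a sufficiently small change of $a$ and $b$. By Lemma \ref{lem:stable}, $S^{s-\eta}\easier S'^{\,s}\easier S^{s+\eta}$ for $|s|\le1$. Hence $|c(S',T)-c(S,T)|\le\eta$ for all $c$ and $T$. This estimate gives joint continuity of the action. Since $G$ has a countable dense set of tame elements, it also shows that countably many tame pairs determine the topology.
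\end{proof}

A \emph{growth} is a sequence $\bu=(u_0,u_1,\dots)$ of maps $D^k\to M$ such that every box is crossed by some $u_i$. The core disc of $T^1$ crosses $T^1$, so by Lemma \ref{lem:stable} every dense sequence of maps is a growth. Prefixing finitely many maps to a growth gives a growth. Set
\[
t_\bu(T)=\inf\{i+\tau:\ \tau\in(0,1]\text{ and }u_i|_{\tau D^k}\text{ crosses }T\}.
\]

\begin{lemma}
The relation $t_\bu(S)\le t_\bu(T)$ is a crossing order.
\end{lemma}

\begin{proof}
(O1) is clear. For (O2), let $T=(\varphi,a,b)$ and let $u_i$ be the first disc which crosses $T^s$. The preimages under $u_i$ of $|T^s|\cap\{|x|\le a\}$ and $|T^s|\cap\{|x|=2^sa\}$ are at some distance $\rho>0$. Let $u_i|_{\overline\Omega}$ span $T^s$ and be normalized, with $\Omega\subseteq\tau D^k$. The part of $\Omega$ where $|xu_i|<a$ is at distance at least $\rho$ from $\partial\Omega$, so it lies in $(\tau-\rho)D^k$. On its closure $u_i$ spans $T$. Thus $t_\bu(T)\le t_\bu(T^s)-\rho$.
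\end{proof}

\begin{definition}\label{def:chains}
Let $c_\bu\in Y_k$ be the point given by the order of a growth $\bu$. The space $X_k$ of \emph{$k$-chains} is the closure in $Y_k$ of the set of all $c_\bu$.
\end{definition}

Since $gc_\bu=c_{g\bu}$, the space $X_k$ is a subflow of $Y_k$.

\begin{lemma}\label{lem:nbhd}
Let $O\subseteq Y_k$ be a neighborhood of $c_\bu$. There are $\eta\in(0,1]$ and finitely many pairs of tame boxes $(S_j,T_j)$ such that:
\begin{enumerate}
\item $t_\bu(S_j^{2\eta})<t_\bu(T_j^{-2\eta})$ for all $j$;
\item $c_\preceq\in O$ whenever $S_j\preceq T_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flow}, we may assume that $O$ is given by finitely many lower bounds $c(S,T)>c_\bu(S,T)-\varepsilon$, with $S$ and $T$ tame. Such a bound is vacuous if $c_\bu(S,T)=-1$. Otherwise choose $s>-1$ with $c_\bu(S,T)-\varepsilon<s<c_\bu(S,T)$, and take the pair $(S^s,T^{-s})$. Then (2) holds, and (1) holds for small $\eta$ by (O2).
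\end{proof}

\section{Building and Moving Walls}\label{sec:walls}

We first show that a family of discs which fails to cross a box is kept from doing so by a wall. In the next lemma, $P$ is $\R^k$ or $\T$, and $P\times E$ is identified with an open subset of $M$, smoothly in the manifold case. Vectors of $\R^k$ are added to the $P$-coordinate, and adding $0$ leaves any point of $M$ fixed.

\begin{lemma}[Shearing]\label{lem:shear}
Let $W=P'\times\{r<b\}$ with $P'\subseteq P$ open. Let $u\colon D\to M$ be a family of discs and $w\colon D\to\R^k$ be continuous. Suppose that a compact set $K\subseteq W$ contains $u(z)+tw(z)$ for all $t\in[0,1]$ whenever $w(z)\ne0$. Then for every $\delta>0$ there are a map $u'$ and $h\in G_W$, isotopic to the identity with compact support in $W$, such that
\[
d(u,u')<\delta,\qquad d(hu',u+w)<\delta,\qquad |r\circ h-r|<\delta\text{ on }W .
\]
\end{lemma}

\begin{proof}
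\textbf{If $M=Q$:} let $\chi$ be a smooth function with compact support in $P'$, equal to $1$ on the projection of $K$. Let $C=u^{-1}(\operatorname{supp}\chi\times\{r\le b\})$. By slightly changing only the $Q$-coordinate of $y\circ u$ near $C$, we obtain $u'$ such that $y\circ u'$ is injective on $C$. By Tietze's theorem there is a continuous $\beta\colon E\to\R^k$, with compact support in $\{r<b\}$, such that $\beta(yu'(z))=w(z)$ on $C$. Let $h$ be the time-one map of the field $\chi(x)\beta(y)$ on the fibers $P\times\{y\}$. Then $h$ preserves $r$, and $hu'=u'+w$.

\textbf{If $M$ is a manifold:} approximate $u$ by a smooth embedding $u'$. Approximate $w$ by a smooth $w'$ supported in an open set $D'\subseteq D$, chosen so that all the maps $u'+tw'$ send $\overline{D'}$ into $W$. Since $2k+1<n$, a $C^1$-small perturbation supported in $D'\times(0,1]$ turns this homotopy into an isotopy of embeddings. Its velocity has small $E$-component. By a partition of unity, extend the velocity to a time-dependent vector field with compact support in $W$ and small $E$-component. Let $h$ be its time-one map.
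\end{proof}

\begin{proposition}[Blocking]\label{prop:block}
Let $T$ be a tame box, $\eta>0$, and $u$ a family of discs which does not cross $T$. Arbitrarily close to $u$ there is a map $u'$ which misses the block of some tame box $B\easier T^\eta$.
\end{proposition}

\begin{proof}
Write $T=(\varphi,a,b)$, and fix $a_1\in(a,2^\eta a)$ and $b_1\in(2^{-\eta}b,b)$. Let
\[
C=u^{-1}\varphi\{|x|\le a,\ r\le b_1\},\qquad C_0=C\cap\{|xu|=a\}.
\]
We use Hopf's extension theorem \cite[Chapter VIII]{HW}: since $\dim C\le k$, a map from $C_0$ to the $(k-1)$-sphere extends over $C$ if and only if its obstruction class in $H^k_c(C\setminus C_0;\mathbb Z)$ vanishes. As $C\subseteq\R^k$, this group is free on the components $\Omega$ of $\R^k\setminus C_0$ which are contained in $C$. For the map $xu|_{C_0}$, the coordinates of the obstruction are the degrees $\deg(xu,\Omega,0)$. They vanish because $u$ does not cross $T$.

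Thus $xu|_{C_0}$ extends to a map $\psi\colon C\to\{|x|=a\}$. Extend $\psi$ further to a map from $u^{-1}|T|$ to $\{|x|\le a\}$ which agrees with $xu$ wherever $|xu|=a$ or $ru=b$. Let $w=\psi-xu$ on $u^{-1}|T|$ and $w=0$ elsewhere. Then $w$ is continuous, and $u+w$ misses $\varphi\{x=0,\ r\le b_1\}$.

Apply Lemma \ref{lem:shear} with $K=|T|$, $W=\varphi\{|x|<a_1,\ r<b+1\}$ and a small $\delta<b_1-2^{-\eta}b$. For small $\alpha\in(0,a)$, the map $hu'$ misses the block of $B_0=(\varphi,\alpha,b_1)$. Put $B=h^{-1}B_0$. If $v$ spans $T^\eta$ and is normalized, then $hv$ has image in $\varphi\{r<b_1\}$ and agrees with $v$ on the boundary of its domain. So $hv$ spans $B_0$, and $v$ spans $B$.
\end{proof}

The condition $n<4k-2$ is needed only in the next proposition.

\begin{proposition}[Displacing Walls]\label{prop:displace}
Let $J$ be the image of a tame family of discs, and let $B_1,\dots,B_m$ be tame boxes whose blocks miss $J$. There are tame boxes $B_i'\easier B_i$, with blocks in arbitrarily small neighborhoods of the $|B_i|$, such that $\Sigma=\bigcup_iV(B_i')$ has arbitrarily many pairwise disjoint translates under $G_{M\setminus J}$.
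\end{proposition}

\begin{proof}
\textbf{If $M$ is $Q$ or $S^n$:} take $B_i'=B_i$ and $z\notin\Sigma$. By \eqref{eq:displace}, there are $q_1,\dots,q_N$ which fix a neighborhood $U$ of $z$ pointwise and make the sets $q_\nu\Sigma$ disjoint. Since $M\setminus\Sigma$ is connected, Facts \ref{fact:Q} and \ref{fact:M} give $h\in G_{M\setminus\Sigma}$ with $hJ\subseteq U$. The elements $h^{-1}q_\nu h$ are as required.

\textbf{Otherwise:} let $B_i'=g_iB_i^{-\eta}$, with $\eta$ small and $g_i$ generic diffeomorphisms very close to the identity. Then $B'_i\easier B_i$, and the walls $V_i=V(B_i')$ lie in pairwise transverse submanifolds of codimension $k$. View $V_i$ as a round ball in $E$. Let $C_i$ be the union of its center and the cone from the center over $V_i\cap\bigcup_{j\ne i}V_j$.

The compact set $C=\bigcup_iC_i$ lies in a finite union of smooth images of manifolds of dimension at most $n-2k+1$. Since $2(n-2k+1)<n$, generic small $q_1,\dots,q_N\in G_{M\setminus J}$ make the sets $q_\nu C$ disjoint. The same then holds for a neighborhood $U$ of $C$, so it suffices to move $\Sigma$ into $U$.

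Choose a compact star-shaped neighborhood of $C_i$ in $V_i$ which is contained in $U$, and a smooth $\lambda_i\ge0$ on $V_i$ vanishing exactly there. The support of the field $-\lambda_i(y)y$ on $V_i$ misses the other walls. Extend the field to $M$, with support disjoint from $J$ and from the other walls. The flow of the sum of these fields carries every $V_i$ into $U$ in finite time.
\end{proof}

\section{Minimality and Disjointness}\label{sec:minimal}

A \emph{random element} of a group always takes finitely many values. The next lemma places a box along a prescribed disc ahead of finitely many given boxes. Its distribution does not depend on the order.

\begin{lemma}[Overtaking]\label{lem:overtake}
Let $J$ be the image of a tame family of discs, and let $u\colon D^k\to M\setminus J$. Let $B_1,\dots,B_m$ be tame boxes whose blocks miss $J\cup\Imm(u)$, and let $\delta,\varepsilon>0$. There is a random $\gamma\in G_{M\setminus J}$ such that, for every $\preceq$ in $P_k$, the following holds with probability at least $1-\varepsilon$: some box $A$ which is $\delta$-along $u$ satisfies $\gamma^{-1}A\preceq\gamma^{-1}B_i$ for all $i$.
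\end{lemma}

\begin{proof}
By (O1), we may replace $B_i$ by any $B_i'\easier B_i$. Fix $N\ge m/\varepsilon$. By Proposition \ref{prop:displace}, we may thus assume that there are $p_1,\dots,p_N\in G_{M\setminus J}$ which move $\Sigma=\bigcup_iV(B_i)$ to pairwise disjoint positions.

The open set $M\setminus(J\cup\Sigma)$ is connected. So it contains the closure of a connected open set $W$ which contains $\Imm(u)$ and all $p_\mu^{-1}p_\nu\Sigma$ with $\nu\ne\mu$. After narrowing the $B_i$, the set $\Sigma'=\bigcup_i|B_i|$ misses $W$, the sets $p_\nu\Sigma'$ are disjoint, and $p_\mu^{-1}p_\nu\Sigma'\subseteq W$ for $\nu\ne\mu$.

Choose $\mu\in\{1,\dots,N\}$ and $i_1,\dots,i_N\in\{1,\dots,m\}$ uniformly and independently. For each outcome, Lemma \ref{lem:thin}(2) gives $h\in G_W$ such that all the boxes
\[
A_\nu=hp_\mu^{-1}p_\nu B_{i_\nu},\qquad\nu\ne\mu,
\]
are $\delta$-along $u$. Put $\gamma=hp_\mu^{-1}$. Then $\gamma^{-1}A_\nu=p_\nu B_{i_\nu}$. Since $h$ fixes $\Sigma'$ pointwise, $\gamma^{-1}B_i$ and $p_\mu B_i$ are crossed by the same maps. It therefore suffices to find $\nu\ne\mu$ with $p_\nu B_{i_\nu}\preceq p_\mu B_i$ for all $i$.

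Given $\preceq$, rank the $N$ families $\{p_\nu B_i\}_{i\le m}$ by their least elements, breaking ties arbitrarily. Suppose that exactly $\rho$ families are ranked before the $\mu$-th. In each of them, independently, the selected box is a least one with probability at least $1/m$. Hence the probability of failure is at most
\[
\frac1N\sum_{\rho=0}^{N-1}\Big(1-\frac1m\Big)^\rho\le\frac mN\le\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
Let $I$ be a finite nonempty set of admissible integers. For $k\in I$, let $O_k\subseteq Y_k$ be an open set which meets $X_k$. Let $v_0\colon D^q\to M$ with $q<\min I$, and let $\varepsilon>0$. Arbitrarily close to $v_0$ there is a tame embedding, with image $J_0$, for which there is a random $\gamma\in G_{M\setminus J_0}$ such that
\[
\mathbb P\big(\gamma c_k\in O_k\text{ for all }k\in I\big)\ge1-\varepsilon\qquad\text{for every }(c_k)\in\prod_{k\in I}Y_k .
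\]
\end{proposition}

\begin{proof}
\textbf{Step 1: choosing discs.}
For each $k\in I$, choose a growth $\bu$ with $c_\bu\in O_k$ and apply Lemma \ref{lem:nbhd}. We may use the same $\eta$ for all $k$. For each resulting pair $(S,T)$, there is a time $i+\tau<t_\bu(T^{-2\eta})$ such that $u_i|_{\tau D^k}$ crosses $S^{2\eta}$. Reparametrize this disc by $D^k$.

List all the pairs as $(S_1,T_1),\dots,(S_l,T_l)$, by increasing $k$ and, for equal $k$, by increasing chosen time. Call the corresponding dimensions $k_j$ and the corresponding discs $v_j$. Then $v_j$ crosses $S_j^{2\eta}$. None of $v_0,\dots,v_j$ crosses $T_j^{-2\eta}$: those of dimension $k_j$ come too early, and the others have too small a dimension. By additivity of the degree, the family $v_0\sqcup\dots\sqcup v_j$ does not cross $T_j^{-2\eta}$ either.

By Lemma \ref{lem:stable}, the tuple $(v_0,\dots,v_l)$ has an open neighborhood in which $v_j$ crosses $S_j^\eta$ and $v_0\sqcup\dots\sqcup v_j$ does not cross $T_j^{-\eta}$, for all $j$. In this neighborhood, consider the tuples for which $v_0,\dots,v_j$ miss the block of some tame $k_j$-box $B_j\easier T_j$. They form an open set, which is dense by Proposition \ref{prop:block}. After a perturbation, we may thus assume that $B_j$ exists for every $j$, and that $v_0\sqcup\dots\sqcup v_l$ is tame. Put $J_j=\bigcup_{i\le j}\Imm(v_i)$.

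\textbf{Step 2: imposing the inequalities.}
By descending induction we construct a random $\gamma_j\in G_{M\setminus J_j}$ such that, for every choice of orders $\preceq_k$ in $P_k$,
\begin{equation}\label{eq:induction}
\mathbb P\big(\gamma_j^{-1}S_i\preceq_{k_i}\gamma_j^{-1}T_i\text{ for all }i>j\big)\ge1-(l-j)\varepsilon/l .
\end{equation}
Let $\gamma_l$ be the identity. Suppose that $\gamma_j$ is given for some $j\ge1$, and let $F$ be its finite set of values. Every $f\in F$ fixes $J_j$ pointwise. So $v_j$ crosses $f^{-1}S_j^\eta$, and the block of $f^{-1}B_j$ misses $J_j$. By Lemma \ref{lem:thin}(1), choose $\delta$ so that $f^{-1}S_j\easier A$ whenever $f\in F$ and $A$ is $\delta$-along $v_j$.

Apply Lemma \ref{lem:overtake} to $J_{j-1}$, $v_j$, the boxes $f^{-1}B_j$ for $f\in F$, $\delta$ and $\varepsilon/l$. We obtain a random $\zeta\in G_{M\setminus J_{j-1}}$, which we take independent of $\gamma_j$. With probability at least $1-\varepsilon/l$ there is $A$ such that, in the order $\preceq_{k_j}$,
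\[
\zeta^{-1}f^{-1}S_j\preceq\zeta^{-1}A\preceq\zeta^{-1}f^{-1}B_j\preceq\zeta^{-1}f^{-1}T_j\qquad\text{for all }f\in F .
\]
Put $\gamma_{j-1}=\gamma_j\zeta$. The display gives the inequality of index $j$. For the inequalities of larger index, condition on $\zeta$ and apply \eqref{eq:induction} to the orders translated by $\zeta$. This proves \eqref{eq:induction} for $j-1$.

By Lemma \ref{lem:nbhd}(2), $\gamma=\gamma_0$ is as required.
\end{proof}

We need the following properties of ordinary chains.

\begin{fact}[{\cite{Gu}; see \cite[Theorem 7.7 and the proof of Proposition 7.1]{BCV}}]\label{fact:chains}
The flow $\Phi(M)$ is minimal. For every nonempty open $O\subseteq\Phi(M)$ there are a connected open $U\subseteq M$ and nonempty open $U_0,U_1\subseteq U$ with the following property: a chain lies in $O$ whenever its root is in $U_0$ and one of its elements is contained in $U$ and meets $U_1$.
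\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Consider a nonempty basic open set of the product, given by $O\subseteq\Phi(M)$ and by sets $O_k$ for $k$ in a finite nonempty set $I$. Take $U,U_0,U_1$ from Fact \ref{fact:chains}, and a path $v_0$ in $U$ from $U_0$ to $U_1$. Apply Proposition \ref{prop:main} with $q=1$ and $\varepsilon=1/2$. We may assume that the arc $J_0$ still runs from $U_0$ to $U_1$ inside $U$.

Let $\mathcal C$ be a chain which is rooted at the first endpoint of $J_0$ and has $J_0$ as an element. Every value $g$ of $\gamma$ fixes $J_0$ pointwise, so $g\mathcal C\in O$. The intersection $O'$ of the finitely many sets $g^{-1}O$ is therefore open and nonempty.

Now take any point of the product. By minimality of $\Phi(M)$, we can first move its chain coordinate into $O'$. Some value of $\gamma$ then moves the coordinates in $I$ into the sets $O_k$, and it moves the chain into $O$. This proves (1).

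For (2), let $\lambda$ be a probability measure on $X_k$, let $c\in X_k$, and let $O_k$ be an open neighborhood of $c$. By Proposition \ref{prop:main} and Fubini's theorem, the expectation of $(\gamma\lambda)(O_k)$ is at least $1-\varepsilon$. So $(g\lambda)(O_k)\ge1-\varepsilon$ for some $g\in G$. As $O_k$ and $\varepsilon$ are arbitrary, the point mass at $c$ lies in the orbit closure of $\lambda$.
\end{proof}

\section{Absence of Generic $k$-Chains}\label{sec:generic}

\begin{fact}[{Rosendal's criterion, \cite[Proposition 3.2]{BMT}}]\label{fact:rosendal}
If a Polish $G$-space has a comeager orbit, then for every neighborhood $G_0$ of the identity there is a nonempty open set $O$ such that $G_0W_0\cap W_1\ne\emptyset$ for all nonempty open $W_0,W_1\subseteq O$.
\end{fact}

We violate this condition using discs which wrap many times around a torus. Let $\iota_0=\iota$ and $\iota_1=\sigma\iota$, which have disjoint images. For $L>0$ and $z\in D^k$, put $\omega_{i,L}(z)=\iota_i(Lz,y_0)$. Fix $\varepsilon_0>0$ so that every point within $\varepsilon_0$ of $\iota_i(\theta,y_0)$ has the form $\iota_i(\theta',y)$ with $\operatorname{dist}(\theta,\theta')<1$ and $r(y)<1$.

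\begin{lemma}[Blocking Wound Discs]\label{lem:wound}
Let $u$ be a family of discs and $i\in\{0,1\}$. Arbitrarily close to $u$ there is a map $u'$ which misses the block of a tame box $B$ such that $|B|\subseteq\Imm(\iota_i)$ and, for all large $L$, $B\easier A$ whenever $A$ is $\varepsilon_0$-along $\omega_{i,L}$.
\end{lemma}

\begin{proof}
We treat $i=0$, the other case being the same, and identify $\T\times E$ with its image. Let $C=u^{-1}(\T\times\{r\le3\})$, and let $\theta\colon C\to\T$ be the first coordinate of $u$. The map $\theta$ extends over a compact PL manifold neighborhood of $C$ in $\R^k$, which collapses to a complex of dimension less than $k$. So $\theta$ is homotopic to a map which misses $0$. Lifting the homotopy gives $w\colon C\to\R^k$ such that $\theta+w$ misses $0$.

Multiply $w$ by a function of $r\circ u$ which is $1$ on $[0,2]$ and $0$ on $[5/2,\infty)$, and extend it by zero. Apply Lemma \ref{lem:shear} in $\T\times\{r<4\}$. We obtain $u'$ and $h$ such that $|r\circ h-r|<1$ and $hu'$ misses the block of $B_0=(\varphi_0,\alpha,2)$, for some $\alpha\in(0,1)$. Put $B=h^{-1}B_0$. As $h$ is isotopic to the identity with compact support, it has a lift $\tilde h$ to $\R^k\times E$ which changes the first coordinate by at most a constant $R$.

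Let $L>R+2$, and let $A=(\varphi,a,b)$ be $\varepsilon_0$-along $\omega_{0,L}$. Let $v$ span $A$ and be normalized, and put $p=xv/a$ in the chart of $A$. By the choice of $\varepsilon_0$, the map $v$ has a lift $\tilde v$ whose first coordinate is within $1$ of $Lp$ and which satisfies $r<1$. So $\tilde h\tilde v$ satisfies $r<2$, and its first coordinate $\xi$ is within $R+1$ of $Lp$. It follows that $|\xi|>1$ on the boundary, and that $\xi$ has the same nonzero degree at $0$ as $p$. Hence $hv$ spans $B_0$ on the closure of $\{|\xi|<\alpha\}$, and $v$ crosses $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $G_0=\{g\in G: d(g,\mathrm{id})<\varepsilon_0/2\}$, and let $O\subseteq X_k$ be open and nonempty. Choose a growth $\bu$ with $c_\bu\in O$. By Lemmas \ref{lem:nbhd} and \ref{lem:stable}, there is $l$ such that $O$ contains the point of every growth whose first $l$ discs are close enough to $u_0,\dots,u_{l-1}$.

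Apply Lemma \ref{lem:wound} to the union of these discs, first with $i=0$ and then with $i=1$. Since missing a block is an open condition, we obtain nearby discs $u_0',\dots,u'_{l-1}$ which miss the blocks of both resulting boxes $B_0$ and $B_1$. Fix $L$ large enough for both. By Lemma \ref{lem:thin}(2), there is a box $A_i$, with block in $\Imm(\iota_i)$, which is $\varepsilon_0/2$-along $\omega_{i,L}$. Consider the open sets
\[
W_0=\{c\in O: c(A_0,B_1)>0\},\qquad W_1=\{c\in O: c(A_1,B_0)>0\}.
\]
They are nonempty. Indeed, for small $\eta>0$, take a growth which starts with $u'_0,\dots,u'_{l-1}$ followed by the core disc of $A_i^\eta$. It crosses $A_i^\eta$ before it meets the block of $B_{1-i}^{-\eta}$, so its point lies in $W_i$.

Suppose that $c_\preceq\in W_0$ and $gc_\preceq\in W_1$ for some $g\in G_0$. Then $A_0\prec B_1$ and $g^{-1}A_1\prec g^{-1}B_0$. The boxes $g^{-1}A_1$ and $gA_0$ are $\varepsilon_0$-along $\omega_{1,L}$ and $\omega_{0,L}$, respectively. Thus $B_1\easier g^{-1}A_1$ and $B_0\easier gA_0$, which gives the contradiction
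\[
A_0\prec B_1\preceq g^{-1}A_1\prec g^{-1}B_0\preceq A_0 .
\]
By Fact \ref{fact:rosendal}, $X_k$ has no comeager orbit. Since $X_k$ is minimal, the topological zero-one law shows that all its orbits are meager.
\end{proof}

\section{Stabilizers and Levels}\label{sec:dynamics}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Let $k$ be admissible. The flow $M\times X_k$ is minimal, being a factor of $\Phi(M)\times X_k$. Given $z\in M$ and $c,c'\in X_k$, choose $g_j\in G$ with $g_j(z,c)\to(z,c')$. There are $h_j\to\mathrm{id}$ with $h_jg_jz=z$, and then $h_jg_jc\to c'$. So the stabilizer of $z$ acts minimally. A factor map onto $M$ is impossible, since its fiber over $z$ would be a proper closed set invariant under this stabilizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poset}]
Let $X_I=\prod_{k\in I}X_k$, and recall that strong proximality passes to products. Suppose that $X_I$ is a factor of $X_J$ and that $k\in I\setminus J$. The graph of the resulting map $X_J\to X_k$ is then a proper subflow of the minimal flow $X_J\times X_k$, which is impossible.
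\end{proof}

In the rest of the section $M=Q$. By Fact \ref{fact:Q}(3), the level does not depend on the choice of $Z$-embedded discs. Theorem \ref{thm:level} is the conjunction of the next two propositions.

\begin{proposition}
The level of $X_k$ is $k$.
\end{proposition}

\begin{proof}
Let $v_0$ be a $Z$-embedding of $D^q$, with $q<k$ and image $K$. Let $O\subseteq X_k$ be open and nonempty. Choose a nonempty open $O'$ with $h^{-1}O'\subseteq O$ for all $h$ close to the identity. Apply Proposition \ref{prop:main} to $O'$. By Fact \ref{fact:Q}(3), we may assume that $J_0=hK$ for such an $h$. Given $c\in X_k$, some $g\in G_{Q\setminus J_0}$ moves $hc$ into $O'$. Then $h^{-1}gh\in G_{Q\setminus K}$ moves $c$ into $O$. So $G_{Q\setminus K}$ acts minimally.

Now let $S$ and $T$ be boxes with disjoint chart images, and let $K$ be the image of the core disc of $S$. This is a $Z$-embedded $k$-disc. A growth $\bu$ which starts with this disc satisfies $(gc_\bu)(S,T)\ge0$ for all $g\in G_{Q\setminus K}$. On the other hand, a growth which starts with the core disc of $T^1$ gives a point $c$ with $c(S,T)=-1$. So $G_{Q\setminus K}$ does not act minimally.
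\end{proof}

\begin{proposition}
Every nontrivial minimal $\Homeo(Q)$-flow $Y$ has finite level.
\end{proposition}

\begin{proof}
Let $f\colon Y\to[0,1]$ be continuous and attain the values $0$ and $1$. Given $q\ge1$ and $\varepsilon>0$, call a homeomorphism of $Q=[0,1]^q\times Q'$ \emph{small} if it changes each of the first $q$ coordinates by at most $\varepsilon$. Choose $q$ and $\varepsilon$ so that $|f(gy)-f(y)|\le1/10$ for all small $g$ and all $y\in Y$. Let $K=[0,1]^q\times\{z\}$ and $H=G_{Q\setminus K}$. Suppose towards a contradiction that $H$ acts minimally.

By compactness, there is a finite $F\subseteq H$ such that $f$ oscillates by at least $8/10$ on $Fy$, for every $y\in Y$.

The group $H$ is generated by its small elements. Indeed, $Q\setminus K\cong[0,1]^q\times[0,1)\times Q$, and $[0,1]^q\times[0,1)$ is a closed half-space. So the support of any $g\in H$ can be moved, by a compactly supported isotopy $s_t$, to a set whose projection to $[0,1]^q$ has diameter at most $\varepsilon$. Then $s_1gs_1^{-1}$ is small, and $s_1$ is a product of small elements of $H$. We can thus find a sequence $g_0,\dots,g_l$ in $H$ which contains $F$ and has every $g_{i+1}g_i^{-1}$ small.

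Fix $N>l$. By \eqref{eq:displace}, there are homeomorphisms $p_1,\dots,p_N$, acting only on $Q'$, which move the union of the supports of the $g_i$ to pairwise disjoint positions. Fix $y\in Y$ and define $\psi$ on $\{0,\dots,l\}^N$ by
\[
\psi(i_1,\dots,i_N)=f\Big(\prod_{\nu=1}^Np_\nu g_{i_\nu}p_\nu^{-1}\cdot y\Big).
\]
A product of small elements with disjoint supports is small. Hence $\psi$ is $1/10$-Lipschitz for the supremum metric. Since the factors commute and each $p_\nu$ is small, $\psi$ oscillates by at least $6/10$ on every coordinate line.

Extend $\psi$ to $[0,l]^N$ with the same Lipschitz constant. Every coordinate line is within $1/2$ of a lattice line, so the extension oscillates on it by at least $1/2$. The average of each $|\partial_\nu\psi|$ over the cube is therefore at least $1/(2l)$. But by Rademacher's theorem, $\sum_\nu|\partial_\nu\psi|\le1/10$ almost everywhere. Thus $N/(2l)\le1/10$, contradicting $N>l$.
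\end{proof}

\end{document}
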